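\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\semi}[1]{^{\langle #1\rangle}}

\newtheorem{bigthm}{Theorem}
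\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem*{nthm}{Theorem}
\newtheorem*{nques}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Divergence-free derivations beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divergence of derivations of a free Lie algebra of rank $n$ is known to be surjective, and the homology of its kernel has been computed, in weights that are small compared to $n$. We show that the restriction on the weight cannot be dropped. For odd generators, the divergence is onto in weights below $3n$ and has a one-dimensional cokernel in weight $3n$. This follows from a duality between divergence-free derivations of free algebras and derived semi-invariants of finite-dimensional algebras. The duality also yields an unstable class for every semisimple Lie algebra and, for even generators, for every generalised pentagonal number.
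\end{abstract}

\maketitle

Automorphisms of free objects are commonly studied through derivations. Let $V$ be a complex super vector space with basis $x_1,\ldots,x_n$, either purely even or purely odd, and let $L(V)\subset T(V)$ be the free Lie algebra inside the tensor algebra. The derivations of $L(V)$ that raise word length form a Lie algebra $\frg(V)$, graded by the increase in length, which we call the \emph{weight}. For even $V$ it is the target of the Johnson homomorphisms of $\operatorname{Aut}(F_n)$. For odd $V$ it is the complexified homotopy Lie algebra of the pointed self-equivalences of a wedge of $n$ spheres of the same even dimension. Writing $f=\sum_i(\partial_if)x_i$ for $f\in L(V)$, one has a cocycle with values in cyclic words,
\[
\Div\colon\frg(V)\longrightarrow |T_+(V)|=T_+(V)/[T(V),T(V)],\qquad D\longmapsto\textstyle\sum_i\pm|\partial_iD(x_i)|,
\]
known as the \emph{divergence} or \emph{trace map} \cite{Satoh,EnomotoSatoh}. We denote its kernel by $\frs(V)$. Satoh \cite{Satoh} determined kernel and image in weights $k\le n-2$, Powell \cite{Powell} extended the construction to operads, and Dotsenko \cite{Dotsenko} expressed the stable homology of $\frs(V)$ in terms of graphs. For Lie algebras the outcome includes the following, for either parity.

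\begin{nthm}[Satoh, Dotsenko]
Fix $k\ge1$. For all sufficiently large $n$, the divergence is surjective in weight $k$, and the weight $k$ part of $\oH_q(\frs(V))$ vanishes unless $q=k$.
\end{nthm}

These works leave open what happens if the rank is fixed and the weight grows. Both assertions can be expressed through the dg Lie algebra $\frd(V)=(\frg(V)\to|T_+(V)|)$, placed in degrees $0$ and $-1$, which is quasi-isomorphic to $\frs(V)$ as long as the divergence is onto.

\begin{nques}
Is $\oH_q(\frd(V))$ concentrated in weight $q$ in a range of degrees that grows with $n$ and does not depend on the weight?
\end{nques}

In degree $0$ this asks whether the divergence is surjective. In degree $1$ it then asks whether $\frs(V)$ is generated in weight one. For polynomial algebras, the latter property underlies the approximation theorem of Anick and Shafarevich \cite{Anick,Shafarevich}; see \cite{Dotsenko,ShestakovUmirbaev} for the problem of extending it to other free algebras. Our first result answers the question in the negative for odd generators and locates the first failure.

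\begin{bigthm}\label{thm:range}
Let $V$ be odd of dimension $n\ge1$. The divergence is surjective in weights $k<3n$. In weight $3n$ its cokernel is one-dimensional, spanned by the class of $x_1^3x_2^3\cdots x_n^3$.
\end{bigthm}

\subsection*{A duality theorem}
Theorem~\ref{thm:range} is deduced from a description of the unstable homology that applies to both parities and to a class of operads $\cP$ which we call \emph{admissible} (see Section~\ref{sec:operads}). The class contains the Lie operad. For a finite-dimensional super vector space $M$, let $\cO_\cP(M)$ be the dg algebra of functions on the derived scheme of $\cP$-algebra structures on $M$, so that $\oH_0(\cO_\cP(M))$ is the usual ring generated by structure constants. We write $(-)\semi{r}$ for the subspace on which a general linear group acts by the $r$th power of the determinant of the underlying ungraded vector space.

\begin{bigthm}\label{thm:duality}
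Let $\cP$ be admissible. Let $V$ and $M$ have dimensions $n\ge1$ and $m\ge1$, one of them being purely even and the other purely odd. There are weight-preserving maps
\[
\oH_q(\frd_\cP(V))\semi{m}\longrightarrow\oH_q(\cO_\cP(M))\semi{n}
\]
which are bijective for $q<n$ and surjective for $q=n$. In weights at most $n+m$ they are bijective for all $q$.
\end{bigthm}

Thus the rank on one side is the power of the determinant on the other. As $m$ varies, the left side exhausts the $\SL(V)$-invariants of positive weight for the Lie operad. The range $q<n$ involves neither $m$ nor the weight; it comes from the vanishing part of the Borel--Weil--Bott theorem.

\subsection*{Semisimple Lie algebras}
If $V$ is odd, then $M$ is an ordinary vector space, and Theorem~\ref{thm:duality} leads to geometric invariant theory on the variety of Lie algebras. The class in Theorem~\ref{thm:range} belongs to $\mathfrak{sl}_2$, and it is the first of a family.

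\begin{bigcor}\label{cor:semisimple}
Fix $m\ge1$ and $q\ge0$, and let $V$ be odd of sufficiently large dimension $n$. If $q>0$, then $\oH_q(\frd(V))\semi{m}=0$. The dimension of $\oH_0(\frd(V))\semi{m}$ is the number of isomorphism classes of $m$-dimensional semisimple Lie algebras all of whose automorphisms satisfy $\det^n=1$.
\end{bigcor}

For even $n$ the last condition always holds, so the limiting dimensions are the coefficients of $\prod_{\frk\text{ simple}}(1-t^{\dim\frk})^{-1}=1+t^3+t^6+t^8+t^9+t^{10}+\cdots$.

\subsection*{Pentagonal numbers}
If $V$ is even, then the right side of Theorem~\ref{thm:duality} is a Gelfand--Fuks cohomology group. Let $\frw_m$ be the Lie algebra of formal vector fields on $\C^m$ that vanish to second order at the origin. With subscripts denoting weights, the theorem reads
\begin{equation}\label{eq:GF}
\oH_q(\frd(V))_{mn}^{\SL_n}\cong\oH^{mn-q}(\frw_m)_{mn}^{\SL_m}\qquad\text{for }q<n.
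\end{equation}
For $m=1$ the right side is known by Goncharova's theorem \cite{Goncharova}, which gives the following.

\begin{bigcor}\label{cor:pentagonal}
Let $V$ be even of dimension $n\ge2$. The space $\oH_{n-j}(\frs(V))_n^{\SL_n}$ is one-dimensional if $j\ge1$ and $n=(3j^2\pm j)/2$, and it is zero otherwise.
\end{bigcor}

For instance, there are classes of weight $n$ in degrees $3,5,9,12$ for $n=5,7,12,15$. In particular, for even generators the answer to the question is negative for every range of the form $q\le n-c$ with a constant $c$.

\begin{nrem}
For even generators we do not decide whether some smaller range exists, nor whether the divergence is always surjective. Morita's related conjecture on the abelianisation of $\frg(V)$, proved in a stable range in \cite{Kassabov,MSS}, is not settled here either. Theorem~\ref{thm:range} does show that a proof of surjectivity would have to use the parity of the generators.
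\end{nrem}

\numberwithin{equation}{section}

\section{Divergences and spaces of algebra structures}\label{sec:operads}

We work with homologically graded complexes of complex super vector spaces. Signs are governed by the sum of degree and parity, and $[1]$ raises the degree.

Let $\cP$ be an operad in super vector spaces with $\cP(0)=0$. We assume that it has a grading by nonnegative \emph{weights} such that the weight zero part is spanned by the identity and the part of each weight, summed over all arities, is finite-dimensional. Write $\cP_+$ for the part of positive weight. The enveloping algebra of the free algebra $\cP(V)$ is
\[
U(V)=\textstyle\bigoplus_{r\ge0}\cP(r+1)\otimes_{\Sigma_r}V^{\otimes r},
\]
with product given by composition in the last input. We call $\cP$ \emph{admissible} if, for every finite-dimensional super vector space $V$, the algebra $U(V)$ is a tensor algebra on generators of positive weight. The Lie operad is admissible, since in that case $U(V)=T(V)$.

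Let $\frg_\cP(V)=\cP_+(V)\otimes V^*$ be the Lie algebra of derivations of positive weight, and put $|U_+(V)|=U_+(V)/[U(V),U(V)]$. The divergence $\frg_\cP(V)\to|U_+(V)|$ is the sum, over all inputs of an operation, of the result of contracting that input with $V^*$ and making it the last one. It is a cocycle \cite{Powell}, so it is a differential on the semidirect product
\[
\frd_\cP(V)=\frg_\cP(V)\ltimes|U_+(V)|[-1].
\]
By $\oH_*(\frd_\cP(V))$ we mean the homology of the Chevalley--Eilenberg complex
\[
C_*(\frd_\cP(V))=\Sym\big(\frg_\cP(V)[1]\oplus|U_+(V)|\big).
\]
Besides the weight, these objects have a grading by the action of the scalars in $\GL(V)$, which we call the \emph{order}. It is nonnegative because $\cP(0)=0$, and for the Lie operad it equals the weight. Write $\frs$ and $\frc$ for the kernel and cokernel of the divergence, and $\frd=\frd_\cP(V)$.

\begin{lem}\label{lem:cokernel}
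Let $k\ge1$, and suppose that $\frc$ vanishes in all weights $<k$ and orders $\le d$. Then in weight $k$ and order $d$ we have $\oH_0(\frd)\cong\frc$ and $\oH_q(\frd)\cong\oH_q(\frs)$ for $q\ge1$.
\end{lem}

\begin{proof}
Filter $C_*(\frd)$ by the number of symmetric factors. The associated graded complex has homology $\Sym(\frs[1]\oplus\frc)$. Every factor has positive weight and nonnegative order, so in the given bidegree a monomial containing a factor from $\frc$ has no other factor. There the homology of $C_*(\frd)/C_*(\frs)$ is therefore $\frc$, placed in degree $0$. Now use the long exact sequence and the vanishing of $\oH_0(\frs)$ in positive weights.
\end{proof}

We turn to the other side of the duality. The reduced bar construction $\mathrm{B}\cP$ is spanned by rooted trees with at least one vertex, with vertices decorated by $\cP_+[1]$. Following Ciocan-Fontanine and Kapranov \cite{CFK}, set
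\[
\cO_\cP(M)=\Sym\big(\mathrm{B}\cP(M)\otimes M^*[-1]\big).
\]
This algebra is spanned by forests with leaves labelled by $M$ and roots labelled by $M^*[-1]$. Its differential is a sum of two terms for each internal edge. The first contracts the edge. The second cuts it and labels the new leaf and root by the canonical element $\gamma\in M\otimes M^*[-1]$. Maps from $\cO_\cP(M)$ to a commutative dg algebra $R$ are twisting morphisms $\mathrm{B}\cP\to\operatorname{End}_M\otimes R$, and $\oH_0(\cO_\cP(M))$ is the coordinate ring of the superscheme of $\cP$-algebra structures on $M$.

The Lie operad is Koszul \cite{LodayVallette}, so we may replace its bar construction by the Koszul dual cooperad. Filtering by the number of factors shows that this does not change the homology. The resulting model
\begin{equation}\label{eq:small}
\cO_\Lie(M)\simeq\Sym\Big(\textstyle\bigoplus_{r\ge2}(\Lambda^rM\otimes M^*)[r-2]\Big)
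\end{equation}
is the Chevalley--Eilenberg cochain complex of $\bigoplus_{r\ge2}\Hom(\Lambda^rM,M)$ with the Nijenhuis--Richardson bracket; the summand indexed by $r$ has weight $r-1$. For odd $M$ the exterior powers are symmetric powers of the underlying space, and \eqref{eq:small} is the complex of continuous cochains of $\frw_m$. A $j$-cochain of weight $k$ lies in homological degree $k-j$. This explains \eqref{eq:GF}.

\section{The stable graph complex}\label{sec:graphs}

This section recasts the stable calculation of Dotsenko \cite{Dotsenko} as a statement about an exact functor. The viewpoint on mixed tensors is that of Sam and Snowden \cite{SamSnowden}.

A \emph{mixed species} $X$ assigns a vector space $X(I,J)$ to each pair of finite sets, functorially in bijections. A \emph{contraction module} is a mixed species with natural maps
\[
c_{ij}\colon X(I,J)\longrightarrow X(I\setminus i,J\setminus j),\qquad i\in I,\ j\in J,
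\]
that commute for disjoint pairs $(i,j)$. The basic example is $X_V(I,J)=V^{\otimes I}\otimes(V^*)^{\otimes J}$. Any mixed species $T$ gives rise to the \emph{cofree} contraction module
\[
\sI(T)(I,J)=\textstyle\bigoplus_\pi T(I\setminus\pi,J\setminus\pi),
\]
where $\pi$ runs over the partial matchings between $I$ and $J$. Here $c_{ij}$ deletes $(i,j)$ from $\pi$ if this pair belongs to $\pi$, and is zero on the other summands.

Consider two kinds of vertices. An \emph{open} vertex has $r$ inputs and one output, is decorated by $\cP_+(r)$, and has degree $1$. A \emph{closed} vertex has $r$ inputs and no output, is decorated by the arity $r$ coefficient of the Schur functor $|U_+(-)|$, and has degree $0$. Let $\mathsf{C}(I,J)$ be spanned by the unordered collections of vertices whose inputs are labelled by $I$ and whose outputs are labelled by $J$. Plugging output $j$ into input $i$ defines a map $g_{ij}\colon\mathsf{C}(I,J)\to\mathsf{C}(I\setminus i,J\setminus j)$ of degree $-1$. It composes two vertices, or closes a vertex if $i$ and $j$ lie on the same one. These maps anticommute for disjoint pairs, by associativity and because commutators vanish in $|U_+|$. Hence every contraction module $X$ has an associated complex
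\[
K(X)=\textstyle\bigoplus_{a,b\ge0}\mathsf{C}(a,b)\otimes_{\Sigma_a\times\Sigma_b}X(a,b),\qquad\partial=\sum_{i,j}g_{ij}\otimes c_{ij}.
\]
The functor $K$ is exact, and only finitely many $(a,b)$ contribute to each weight. We extend it to complexes by totalisation, and it then preserves quasi-isomorphisms. The three ways of plugging in an output are the bracket, the divergence and the action on $|U_+(V)|$, so
\begin{equation}\label{eq:KV}
K(X_V)=C_*(\frd_\cP(V)).
\end{equation}

For a cofree module, regard the pairs of a matching as edges. Then $K(\sI(T))$ is a complex of directed graphs whose unmatched inputs and outputs, the \emph{leaves} and \emph{roots}, are jointly labelled by $T$. Its differential contracts edges. Each vertex has at most one output, so a connected component is either a rooted tree of open vertices, or has no root. A component without a root has a unique \emph{core}, which is a closed vertex or a directed cycle. We call a graph a \emph{forest} if all of its components have roots.

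\begin{lem}\label{lem:forests}
If $\cP$ is admissible, then the inclusion of the subcomplex of forests into $K(\sI(T))$ is a quasi-isomorphism.
\end{lem}

For the Lie operad this is a form of wheeled Koszulness; compare \cite{MMS,Dotsenko}.

\begin{proof}
The differential acts on components separately. By the K\"unneth formula and the exactness of coinvariants under finite groups, it suffices to show that the complex of connected rootless graphs with a given set of leaves is acyclic. Filter it by the number of vertices outside the core. In the associated graded complex only edges of the core are contracted, so this complex is obtained by grafting trees onto the complex of cores.

The complex of cores is a complex of Schur functors. Its value on a space $W$ is
\[
\cdots\longrightarrow\big(U_+(W)[1]^{\otimes3}\big)_{\mathbf{Z}/3}\longrightarrow\big(U_+(W)[1]^{\otimes2}\big)_{\mathbf{Z}/2}\longrightarrow U_+(W)[1]\longrightarrow|U_+(W)|,
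\]
which is Connes' complex of $U_+(W)$, augmented by its zeroth homology. The reduced cyclic homology of a tensor algebra vanishes in positive degrees \cite[Thm~3.1.6]{Loday}, so this complex is exact for every $W$.
\end{proof}

\section{Resolving powers of the determinant}\label{sec:duality}

We now prove Theorem~\ref{thm:duality}. Let $\Pi$ denote the change of parity. The operad with Schur functor $W\mapsto\Pi\cP(\Pi W)$ is admissible if $\cP$ is, and its algebra structures on $W$ are the $\cP$-algebra structures on $\Pi W$. Passing to it reverses the parities of both $V$ and $M$. We may therefore assume that $V$ is even and $M$ is odd.

Put $X=X_V\semi{m}$. By \eqref{eq:KV} and complete reducibility, $K(X)$ computes the left side of the theorem. For the right side, consider the mixed species
\[
Y(I,J)=\big(M^{\otimes I}\otimes(M^*[-1])^{\otimes J}\big)\semi{n},
\]
which lies in degree $-|J|$. We make $\sI(Y)$ a complex of contraction modules by letting the differential remove one pair from the matching, in all ways, and insert $\gamma$ in the two freed positions. This squares to zero because $\gamma$ has odd total parity. We ignore an overall change of parity by $mn$.

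\begin{prop}\label{prop:resolution}
There are a complex of contraction modules $\mathsf{R}$, a quasi-isomorphism $X\to\mathsf{R}$, and a surjection $\mathsf{R}\to\sI(Y)$ whose kernel in degree $-i$ has the form $\sI(T_i)$, where $T_i(I,J)=0$ unless $|J|\ge\max(i+n,\,m+n+1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The differential of $K(\sI(Y))$ contracts edges or cuts them and inserts $\gamma$. The forests form a subcomplex, and by construction this subcomplex is $\cO_\cP(M)\semi{n}$. Its inclusion is a quasi-isomorphism: filter by the number of roots, which is bounded in each weight, and apply Lemma~\ref{lem:forests}. We obtain
\[
K(X)\xrightarrow{\ \simeq\ }K(\mathsf{R})\longrightarrow K(\sI(Y))\xleftarrow{\ \simeq\ }\cO_\cP(M)\semi{n},
\]
where the middle map is onto. A graph with $b$ roots has at least $b$ open vertices, each of degree $1$ and of positive weight. Hence the contribution of $\sI(T_i)$ to the kernel of the middle map lies in total degrees at least $(i+n)-i=n$ and in weights at least $m+n+1$. The long exact sequence gives all three assertions.
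\end{proof}

The proposition is obtained from the minimal resolution of a module of covariants, computed by the geometric method of Kempf, Lascoux and Weyman \cite{Lascoux,Weyman}. Such resolutions are determined in general in \cite{SSW}. What we need in addition is the identification of their linear part with $Y$.

\begin{proof}[Proof of Proposition~\ref{prop:resolution}]
Let $E$ and $F$ be even vector spaces, of dimensions that are large compared with the sets $I$ and $J$ under consideration. By Schur--Weyl duality, passing from a contraction module $Z$ to
\[
\textstyle\bigoplus_{a,b}Z(a,b)^*\otimes_{\Sigma_a\times\Sigma_b}(E^{\otimes a}\otimes F^{\otimes b})
\]
is an anti-equivalence from contraction modules with finite-dimensional components to equivariant modules over $A=\Sym(E\otimes F)$ that are polynomial in $E$ and $F$, with finite multiplicities. Cofree modules correspond to free ones. The module corresponding to $X$ is
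\[
N=\big(\Sym(V^*\otimes E)\otimes\Sym(V\otimes F)\otimes(\det V)^{\otimes m}\big)^{\GL(V)}.
\]

\emph{Step 1: the terms of the resolution.} Let $0\to\cR\to E\to\cQ\to0$ be the tautological sequence on the Grassmannian of rank $n$ quotients of $E$. The frame bundle of $\cQ$ is the space of surjections $E\to V$, whose complement in $\Hom(E,V)$ has codimension at least two. Therefore
\[
N=\oH^0\big((\det\cQ)^{\otimes m}\otimes\Sym(\cQ\otimes F)\big),
\]
and the higher cohomology of this sheaf vanishes by Bott's theorem. Resolving $\Sym(\cQ\otimes F)$ by the Koszul complex on $\cR\otimes F$ shows that the minimal free resolution of $N$ has terms $A\otimes\bigoplus_{j\ge0}G_{i,j}$ with
\[
G_{i,j}=\textstyle\bigoplus_{|\nu|=i+j}\oH^j\big((\det\cQ)^{\otimes m}\otimes S_\nu\cR\big)\otimes S_{\nu'}F,
\]
where $\nu'$ is the transposed partition \cite[Thm~5.1.2]{Weyman}. By Bott's theorem \cite[Cor.~4.1.9]{Weyman}, the cohomology in question vanishes if the sequence
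\[
m-1,\ m-2,\ \ldots,\ m-n,\ \nu_1-n-1,\ \nu_2-n-2,\ \ldots
\]
has a repetition. Otherwise it is concentrated in the degree given by the number of inversions. There are three cases. If $\nu_1\le m$, the cohomology is $S_{(m^n,\nu)}E$ in degree $0$. If $m<\nu_1\le m+n$, there is a repetition. If $\nu_1>m+n$, there are at least $n$ inversions. Consequently
\begin{equation}\label{eq:linear}
G_{i,0}=\textstyle\bigoplus_{|\nu|=i,\ \nu_1\le m}S_{(m^n,\nu)}E\otimes S_{\nu'}F,
\end{equation}
and every nonzero $G_{i,j}$ with $j>0$ has $F$-degree $i+j\ge\max(i+n,m+n+1)$.

\emph{Step 2: the linear part.} By minimality and a comparison of $F$-degrees, the differential restricts to maps
\[
G_{i,0}\longrightarrow(E\otimes F)\otimes G_{i-1,0}.
\]
So the modules $A\otimes G_{i,0}$ form a subcomplex. For $i\ge1$ these maps are injective, since in a minimal resolution no generator of positive homological degree is a cycle.

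Let $\mathsf{R}$ be the complex of contraction modules dual to the resolution. It surjects onto the dual of this subcomplex, and the kernel has the required form by Step 1. The quotient is $\sI(Y')$ for a mixed species $Y'$ whose Schur functor is the sum of the representations \eqref{eq:linear}. Its differential removes a pair from the matching and applies an insertion map of $Y'$. As the differential squares to zero, the insertion maps anticommute, so they make the Schur functor of $Y'$ a module over $\Lambda(E\otimes F)$. The injectivity above says that this module is generated by $S_{(m^n)}E$. It remains to identify it with the module defined by $Y$ and the insertion of $\gamma$.

\emph{Step 3: comparison with $Y$.} Let $\bar M=\C^m$ be the ungraded space underlying $M$. By the two Cauchy formulas, the Schur functor of $Y$ is
\[
\big(\Lambda(\bar M\otimes E)\otimes\Sym(\bar M^*\otimes F)\big)\semi{n}=\textstyle\bigoplus_{\alpha,\beta}(S_\alpha\bar M\otimes S_\beta\bar M^*)\semi{n}\otimes S_{\alpha'}E\otimes S_\beta F.
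\]
The multiplicity space is one-dimensional if $\beta$ has at most $m$ parts and $\alpha=\beta+(n^m)$, and it is zero otherwise. Setting $\nu=\beta'$, we recover exactly the representations \eqref{eq:linear}.

This module is also generated by its lowest part. To see this, write $\theta_{ar}$ for the standard odd generators of $\Lambda(\bar M\otimes E)$ and $\phi_{as}$ for the standard even generators of $\Sym(\bar M^*\otimes F)$. Then $E\otimes F$ acts through the odd elements $\gamma_{rs}=\sum_a\theta_{ar}\phi_{as}$. Put
\[
y=\prod_{a=1}^m\prod_{r=1}^n\theta_{ar},\qquad y_\beta=y\cdot\prod_{s=1}^m\ \prod_{r=n+1}^{n+\beta_s}\gamma_{rs}.
\]
The element $y$ lies in $S_{(m^n)}E$. The element $y_\beta$ is nonzero, since the substitution $\phi_{as}=\delta_{as}$ turns it into a product of distinct $\theta$'s. A raising operator of $\GL(E)\times\GL(F)$ kills $y$. It replaces a factor $\gamma_{rs}$ either by a factor already present, or by some $\gamma_{r's}$ with $r'\le n$, which annihilates $y$. So $y_\beta$ is a highest weight vector, and it generates $S_{(m^n,\beta')}E\otimes S_\beta F$.

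Both modules are thus quotients of $\Lambda(E\otimes F)\otimes S_{(m^n)}E$, and they have the same irreducible constituents. Each of these occurs only once in the free module, because $S_{(m^n,\nu)}$ has multiplicity one in $S_{(m^n)}\otimes S_\nu$. The two kernels therefore coincide, so $\sI(Y')\cong\sI(Y)$ as complexes.
\end{proof}

\section{Semi-invariants of Lie algebras}\label{sec:applications}

We shall use twice that a cyclic word $|u|$ not involving the letter $x_i$ is a divergence. Up to sign, it is the divergence of the derivation sending $x_i$ to $\ad(u)x_i$ and the other generators to zero.

\begin{lem}\label{lem:twice}
Let $V$ be odd. Every nonempty cyclic word in which $x_n$ occurs at most twice is a divergence.
\end{lem}

\begin{proof}
Let $V'$ be the span of $x_1,\ldots,x_{n-1}$. Let $\cP$ be the operad of Lie superalgebras equipped with $n-1$ odd derivations, where the bracket and the derivations have weight $1$. The free algebra $\cP(W)$ is the ideal generated by $W$ in $L(W\oplus V')$, and its enveloping algebra is $T(W\oplus V')$. So $\cP$ is admissible. For $W=\C x_n$, the divergence of $\cP$ is a restriction of the divergence of $L(V)$ and has the same target. The order of a cyclic word is the number of occurrences of $x_n$.

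The cokernel vanishes in order $0$ by the observation above. By Lemma~\ref{lem:cokernel} and induction on the weight, it suffices to show that $\oH_0(\frd_\cP(W))$ vanishes in orders $m=1,2$. Theorem~\ref{thm:duality} identifies these groups with $\oH_0(\cO_\cP(M))\semi{1}$ for an even space $M$ of dimension $m$. The ring $\oH_0(\cO_\cP(M))$ is generated by the coefficients of a bracket on $M$ and by the odd entries of derivations $A_1,\ldots,A_{n-1}$. The action of the scalars shows that a semi-invariant for the character $\det$ has degree $m$ in the bracket.

For $m=1$ the bracket is zero, so there is no such semi-invariant. For $m=2$ the bracket is $[u,v]=t(u)v-t(v)u$, where $t(u)=\tr\ad(u)$. Semi-invariants lift to the free algebra on the coefficients, by complete reducibility. By the first fundamental theorem, they are spanned by products of traces of words in the $A_i$ with a single factor $(t\circ w_1)\wedge(t\circ w_2)$, where $w_1$ and $w_2$ are possibly empty words in the $A_i$. This factor vanishes, because $t\wedge t=0$ and
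\[
t(A_iu)=\tr[A_i,\ad(u)]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Lemma~\ref{lem:twice} and symmetry, the cokernel $\frc$ is spanned by words in which every letter occurs at least three times. Hence it vanishes in weights below $3n$. In weight $3n$ its only torus weight is $(3,\ldots,3)$, so it is a sum of copies of $\det^3$. By Lemma~\ref{lem:cokernel} and Theorem~\ref{thm:duality}, the number of copies is $\dim\oH_0(\cO_\Lie(\C^3))\semi{n}$.

As an $\SL_3$-representation, the space of skew brackets on $M=\C^3$ is the space of pairs $(S,t)\in\Sym^2M\oplus M^*$, and the Jacobi identity says that the contraction of $S$ with $t$ is zero. The $\SL_3$-invariants of such pairs are generated by the cubics $\det S$ and $S(t,t)$. The second lies in the Jacobi ideal, while the first is nonzero on $\mathfrak{sl}_2$. So the invariant ring of the scheme of Lie brackets is $\C[\det S]$, which is one-dimensional in degree $3n$.

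To find a generator, we evaluate on generic odd elements, a device familiar from the theory of polynomial identities \cite{Razmyslov,Procesi}. Let $e_1,e_2,e_3$ be a basis of $\mathfrak{sl}_2$, and let $\Lambda$ be the exterior algebra on $3n$ generators $\theta_{ai}$. Put $\xi_i=\sum_a\theta_{ai}e_a\in\Lambda\otimes\mathfrak{sl}_2$. For a word $u$ of length $3n$, let $\tau(u)$ be the coefficient of the top monomial of $\Lambda$ in $\tr u(\ad\xi_1,\ldots,\ad\xi_n)$. This depends only on $|u|$.

For a derivation $D$ of weight $3n$, write $D(x_i)(\xi_1,\ldots,\xi_n)=\sum_af_{ai}e_a$. By the chain rule, the trace of $\Div D$ evaluated at the $\ad\xi_i$ is $\pm\sum_{a,i}\partial f_{ai}/\partial\theta_{ai}$. This has no top coefficient, so $\tau$ vanishes on divergences. On the other hand,
\[
(\ad\xi_i)^3=\theta_{1i}\theta_{2i}\theta_{3i}\cdot\big(\ad e_1\ad[e_2,e_3]+\ad e_2\ad[e_3,e_1]+\ad e_3\ad[e_1,e_2]\big),
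\]
and the second factor is a nonzero multiple of the Casimir operator, hence of the identity. Thus $\tau(x_1^3\cdots x_n^3)\ne0$.
\end{proof}

The next proof uses that the semistable points of the variety of Lie algebras are the semisimple ones; compare \cite{Lauret}.

\begin{proof}[Proof of Corollary~\ref{cor:semisimple}]
Let $M$ be even of dimension $m$, and write $H_q=\oH_q(\cO_\Lie(M))$. By Theorem~\ref{thm:duality}, we have to compute $H_q\semi{n}$ for large $n$. The model \eqref{eq:small} has finitely many generators. So $H_q$ is a finitely generated $H_0$-module, and $H_q^{\SL(M)}$ is a finitely generated $H_0^{\SL(M)}$-module. Let $\delta\in H_0\semi{2}$ be the discriminant of the Killing form.

A Lie bracket $\mu$ with $\delta(\mu)=0$ has a nonzero abelian ideal $\mathfrak a$. Let $\varphi_s\in\GL(M)$ act by $s$ on $\mathfrak a$ and by $1$ on a complement. Then $\varphi_s\cdot\mu$ converges as $s\to0$. For $f\in H_0\semi{r}$ we have
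\[
f(\varphi_s\cdot\mu)=s^{-r\dim\mathfrak a}f(\mu),
\]
so $f(\mu)=0$ if $r>0$. By the Nullstellensatz, $H_0^{\SL(M)}/(\delta)$ is finite-dimensional. Hence $H_q^{\SL(M)}$ is a finitely generated graded module over the polynomial ring in $\delta$, and for large $n$ we obtain
\[
H_q\semi{n}=H_q[\delta^{-1}]\semi{n}.
\]

Now let $\mu$ define a semisimple Lie algebra $\frk$. Complete \eqref{eq:small} at $\mu$ and filter by powers of the augmentation ideal. The associated graded complex is the symmetric algebra on the dual of the truncated cochain complex $C^{\ge2}(\frk;\frk)$. Since $\oH^*(\frk;\frk)=0$, its homology is concentrated in degree $0$, where it is the algebra of polynomial functions on the space of $2$-coboundaries. This space is the tangent space to the orbit of $\mu$.

It follows that $H_q[\delta^{-1}]=0$ for $q>0$, and that $\operatorname{Spec}H_0[\delta^{-1}]$ is smooth with all orbits open. So this scheme is the disjoint union of the spaces $\GL(M)/\operatorname{Aut}(\frk)$, over the isomorphism classes of $m$-dimensional semisimple $\frk$. Such a space carries a semi-invariant for $\det^n$, unique up to a scalar, precisely if $\det^n$ is trivial on $\operatorname{Aut}(\frk)$. For even $n$ this is automatic, as automorphisms preserve the Killing form.
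\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pentagonal}]
A word of length less than $n$ misses a letter, so the divergence is onto in weights below $n$. By Lemma~\ref{lem:cokernel}, the groups $\oH_q(\frs(V))$ and $\oH_q(\frd(V))$ agree in weight $n$ for $q\ge1$. In this weight the $\SL_n$-invariants are the semi-invariants for $\det$. The last assertion of Theorem~\ref{thm:duality} with $m=1$, together with \eqref{eq:small}, therefore gives
\[
\oH_q(\frs(V))_n^{\SL_n}\cong\oH^{n-q}(\frw_1)_n\qquad\text{for all }q\ge1.
\]
Goncharova's theorem \cite{Goncharova} (see also \cite{Fuks}) states that for $j\ge1$ the space $\oH^j(\frw_1)$ is one-dimensional in each of the weights $(3j^2\pm j)/2$ and zero in all others. This proves the claim for $q\ge1$. For $q\le0$ the homology vanishes in weight $n$, and so does the asserted answer, since $(3j^2-j)/2>n$ for $j\ge n\ge2$.
\end{proof}

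\begin{nrem}
Surjectivity also fails in a classical ungraded case. The operad of Lie triple systems is the part of the Lie operad of odd arity, and it is admissible because $U(V)=T(V\otimes V)$. The odd part of $\mathfrak{osp}(1|2)$ is a two-dimensional odd algebra over it. On this algebra the trace of $z\mapsto[u,[v,z]]$ is a nonzero skew form in $u$ and $v$. So the skew part of this trace form is a semi-invariant for $\det$ that is not nilpotent. By Theorem~\ref{thm:duality} and Lemma~\ref{lem:cokernel}, the divergence of the free Lie triple system on $n$ even generators has a nonzero cokernel in some weight at most $2n$.
\end{nrem}

\begin{thebibliography}{MMS09}

\bibitem[Ani83]{Anick} D.~J. Anick, \emph{Limits of tame automorphisms of $k[x_1,\ldots,x_N]$}, J. Algebra \textbf{82} (1983).

\bibitem[CK02]{CFK} I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Hilbert schemes}, J. Amer. Math. Soc. \textbf{15} (2002).

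\bibitem[Dot23]{Dotsenko} V.~Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, arXiv:2311.18594.

\bibitem[ES11]{EnomotoSatoh} N.~Enomoto and T.~Satoh, \emph{On the derivation algebra of the free Lie algebra and trace maps}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[Fuk86]{Fuks} D.~B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem[Gon73]{Goncharova} L.~V. Goncharova, \emph{The cohomologies of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. \textbf{7} (1973).

\bibitem[Kas03]{Kassabov} M.~Kassabov, \emph{On the automorphism tower of free nilpotent groups}, Ph.D. thesis, Yale University, 2003.

\bibitem[Las78]{Lascoux} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978).

\bibitem[Lau03]{Lauret} J.~Lauret, \emph{On the moment map for the variety of Lie algebras}, J. Funct. Anal. \textbf{202} (2003).

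\bibitem[Lod98]{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem[LV12]{LodayVallette} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[MMS09]{MMS} M.~Markl, S.~Merkulov, and S.~Shadrin, \emph{Wheeled PROPs, graph complexes and the master equation}, J. Pure Appl. Algebra \textbf{213} (2009).

\bibitem[MSS13]{MSS} S.~Morita, T.~Sakasai, and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. \textbf{162} (2013).

\bibitem[Pow21]{Powell} G.~Powell, \emph{On derivations of free algebras over operads and the generalized divergence}, arXiv:2105.09123.

\bibitem[Pro15]{Procesi} C.~Procesi, \emph{On the theorem of Amitsur--Levitzki}, Israel J. Math. \textbf{207} (2015).

\bibitem[Raz94]{Razmyslov} Yu.~P. Razmyslov, \emph{Identities of algebras and their representations}, American Mathematical Society, 1994.

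\bibitem[SS15]{SamSnowden} S.~V Sam and A.~Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma \textbf{3} (2015).

\bibitem[SSW13]{SSW} S.~V Sam, A.~Snowden, and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. \textbf{19} (2013).

\bibitem[Sat12]{Satoh} T.~Satoh, \emph{On the lower central series of the IA-automorphism group of a free group}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem[Sha81]{Shafarevich} I.~R. Shafarevich, \emph{On some infinite-dimensional groups. II}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981).

\bibitem[SU25]{ShestakovUmirbaev} I.~Shestakov and U.~Umirbaev, \emph{Tangent Lie algebras of automorphism groups of free algebras}, arXiv:2507.20486.

\bibitem[Wey03]{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
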